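\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\lfloor N/2\rfloor}
\newcommand{\ce}{\lceil N/2\rceil}

\begin{document}

\title[Maximal neural complexity]{Second-order asymptotics and exact maximizers of neural complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neural complexity of Tononi, Sporns and Edelman averages the mutual information between a part of a random system and the rest. Buzzi and Zambotti found the linear growth rate of its maximum over $N$ variables with $d$ values. We show that the maximum equals $(\lfloor N^2/4\rfloor\log d-\gamma+o(1))/(N+1)$, where $\gamma>0$ depends only on $d$ and the parity of $N$, and we compute $\gamma$ for $d=2$. The computation rests on a new inequality: among binary systems of given entropy, a random sparse support asymptotically maximizes the mean entropy of the subsystems of each size. We also confirm two numerical observations of Buzzi and Zambotti. Exact maximizers have support of order $d^{N/2}$, and the maximum over exchangeable systems is asymptotic to $(d-1)\log N$. We treat general intricacies and the problem with fixed entropy as well.
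\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximizing a measure of complexity}
A random system is commonly regarded as complex when it is neither frozen nor a collection of independent parts. In their work on the brain, Tononi, Sporns and Edelman \cite{TSE} turned this idea into a number, the \emph{neural complexity}. Buzzi and Zambotti \cite{BZ1} placed it in a class of functionals, the \emph{intricacies}, and began the mathematical study of their maximization.

For $N$ variables with $d$ values, they proved that the maximum grows linearly in $N$, that exchangeable systems only reach $o(N^{2/3+\eps})$, and that a maximizer vanishes on a positive fraction of the $d^N$ configurations. Their numerical experiments pointed to much stronger forms of the last two statements: a bound of order $\log N$, and a support of order $d^{N/2}$. In \cite{BZ2} they computed the growth rate by means of uniform laws on random sparse supports. They also showed that the natural upper bound is not attained for large $N$.

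To our knowledge these are the best results available on the problem. Later work has carried intricacies over to dynamical systems \cite{PW}, and has shown that maximum distance separable codes maximize related functionals when the alphabet is large compared with $N$ \cite{RVG}.

In this paper we keep $d$ fixed and determine how far the maximum lies below the natural upper bound. The answer is precise enough to give information on the exact maximizers.

\subsection{Intricacies}
Let $I=\{1,\dots,N\}$ and $d\geq2$. A \textbf{system} is a random variable $X=(X_i)_{i\in I}$ with values in $\{0,\dots,d-1\}^I$, and $\cX(d,N)$ is the set of systems. We write $\mu$ for the law of $X$ and $\mu_S$ for the law of $X_S=(X_i)_{i\in S}$. Entropy and mutual information are denoted by $\H$ and $\MI$, and logarithms are natural.

By \cite[Theorem 1.2]{BZ1}, the \textbf{intricacies} are the functionals
\[
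\I^c(X)=\sum_{S\subset I}c_S\,\MI(X_S,X_{S^c}),\qquad
c_S=\int_{[0,1]}x^{|S|}(1-x)^{N-|S|}\,\lambda(dx),
\]
where $\lambda$ is a probability measure invariant under $x\mapsto1-x$. We take this as the definition, and always assume that $\I^c$ is \textbf{non-null}, i.e., $\lambda(]0,1[)>0$. Lebesgue measure gives the neural complexity $\I$. The uniform law on $\{p,1-p\}$ gives the $p$-symmetric intricacy, called uniform when $p=1/2$.

Let $\I^c(d,N)$ be the maximum of $\I^c$ over $\cX(d,N)$, and $\I^c(d,N,x)$ its maximum under the constraint $\H(X)=xN\log d$. Put $w_N(k)=\sum_{|S|=k}c_S$. Since $\MI(X_S,X_{S^c})\leq\min\{|S|,|S^c|\}\log d$, the \textbf{gap}
\[
\Delta_N:=\log d\,\sum_{k=0}^Nw_N(k)\min\{k,N-k\}-\I^c(d,N)
\]
is non-negative. The growth rate found in \cite{BZ2} amounts to $\Delta_N=o(N)$.

The size of the gap depends on how close $\lambda$ comes to $1/2$. Let $p_c\in\,]0,1/2]$ be the largest point of the support of $\lambda$ in $[0,1/2]$, and set
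\[
\theta:=\log\frac{1-p_c}{p_c},\qquad
b_N:=\sqrt{\frac2{\pi N}}\int_{[0,1]}\big(4x(1-x)\big)^{N/2}\lambda(dx).
\]
For the neural complexity, $\theta=0$ and $b_N\sim1/N$. For the uniform intricacy, $\theta=0$ and $b_N=\sqrt{2/(\pi N)}$.

\subsection{Main results}
For $y\in\R$, let $\Pi_y$ be a Poisson variable with mean $e^y$, and define
\begin{align*}
F(y)&:=\E\log(1+\Pi_y),\\
\Psi_j(y)&:=F(y+|j|\log2)+F(y-|j|\log2)-y-|j|\log2,\\
\Gamma_r(y)&:=\sum_{j\in\Z+r/2}\cosh(j\theta)\,\Psi_j(y),\qquad r\in\{0,1\}.
\end{align*}
We shall see that for $\theta<\log2$ the function $\Gamma_r$ is finite and has a unique minimizer $y_r$.

\begin{theorem}\label{thm:gap}
Let $\I^c$ be a non-null intricacy, $d\geq2$ and $r\in\{0,1\}$.
\begin{enumerate}
\item If $\theta<\log d$, then $\Delta_N/b_N$ stays between two positive constants for large $N$. If $\theta\geq\log d$, then $\Delta_N$ is exponentially small but $\Delta_N/b_N\to\infty$.
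\item For the neural complexity, and for the $p$-symmetric intricacies with $\theta<\log d$, the ratio $\Delta_N/b_N$ converges along $N\equiv r\pmod2$. The limit depends only on $(d,\theta,r)$.
\item If $d=2$, then for every intricacy with $\theta<\log2$,
\[
\Delta_N/b_N\longrightarrow\Gamma_r(y_r)=\min_{y\in\R}\Gamma_r(y)\qquad\text{along }N\equiv r\pmod 2.
\]
\end{enumerate}
\end{theorem}

For the neural complexity this reads
\[
\I(d,N)=\frac{\lfloor N^2/4\rfloor\log d-\gamma_{d,r}+o(1)}{N+1},\qquad 0<\gamma_{d,r}<\infty .
\]
For orientation, numerical evaluation of the series gives $\gamma_{2,0}\approx3.53$, $\gamma_{2,1}\approx3.36$ and $y_r\approx0$.

The upper bounds on $\Delta_N$ use the random supports of \cite{BZ2}. The main new point is that, for $d=2$, no other system does better. This holds separately for each size of subsystems.

\begin{theorem}\label{thm:profile}
There is a sequence $\eps_n\to0$ such that, for all $0\leq k\leq N$ and all $X\in\cX(2,N)$,
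\[
\binom Nk^{-1}\sum_{|S|=k}\H(X\,|\,X_S)\ \geq\ F\big(\H(X)-k\log2\big)-\eps_{\min\{k,N-k\}}.
\]
\end{theorem}

The function $F$ is optimal, by Lemma \ref{lem:random}. Thus Theorem \ref{thm:profile} identifies, up to $o(1)$, the largest entropy profile of a large binary system with given entropy. The description of entropy profiles is posed as a problem in \cite{BZ2}. We deduce the following refinement of the constrained part of \cite[Theorem 1.3]{BZ1} and of \cite{BZ2}.

\begin{theorem}\label{thm:fixed}
Let $0<x<1$, $H_N=xN\log d$ and $\bar w_N=\max_kw_N(k)$. For every non-null intricacy,
\begin{align*}
\I^c(d,N,x)&=H_N-2\sum_{k=0}^Nw_N(k)\,(H_N-k\log d)_++O(\bar w_N),\\
\I^c(2,N,x)&=H_N-2\sum_{k=0}^Nw_N(k)\,F(H_N-k\log2)+o(\bar w_N).
\end{align*}
For the neural complexity the errors are $O(1/N)$ and $o(1/N)$.
\end{theorem}

The last two results concern the numerical observations of \cite{BZ1}.

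\begin{theorem}\label{thm:exch}
Every exchangeable $X\in\cX(d,N)$ satisfies
\[
\I^c(X)\leq(d-1)\,\lambda(]0,1[)\,\log N,
\]
and the maximum over exchangeable systems is asymptotic to this bound.
\end{theorem}

\begin{theorem}\label{thm:support}
For each $N$, let $\mu$ be a maximizer of $\I^c$ over $\cX(d,N)$, with support $\Omega$.
\begin{enumerate}
\item If $\theta<\log d$, then $C^{-1}d^{N/2}\leq|\Omega|\leq Cd^{N/2}$, with $C=C(\lambda,d)$.
\item If $d=2$ and $\theta<\log2$, then $|\Omega|\sim e^{y_r}2^{N/2}$ along $N\equiv r\pmod2$. Moreover the total variation distance between $\mu$ and the uniform law on $\Omega$ tends to $0$.
\item For every non-null intricacy, $|\Omega|\leq d^{(1-p_c+o(1))N}$.
\end{enumerate}
\end{theorem}

\begin{rem}
The average in Theorem \ref{thm:profile} is the equivocation of $X$ on an erasure channel that reveals $k$ sites. For that channel, Altu\u g and Wagner \cite{AW} determine the best error probability above the critical rate up to constant factors. Lin, Moser and Chen \cite{LMC} find optimal binary codes with at most four words, and exhibit small non-linear codes that beat all linear ones. We know of no earlier converse that matches the Poisson value of random coding.
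\end{rem}

\subsection{Further questions}
We do not find the value of $\gamma_{d,r}$ for $d\geq3$. The binary argument cannot simply be extended, since the analogue of Theorem \ref{thm:profile} is false for every prime power $d\geq3$ (Remark \ref{rem:linear}). Are random linear codes optimal when $d$ is a large prime power and $N$ is even?

When $\theta\geq\log d$, that is, when $\lambda$ gives no mass to $]\frac1{d+1},\frac d{d+1}[$, we determine neither the exponent of $\Delta_N$ nor that of $|\Omega|$. This regime appears to be tied to error exponents of codes below the critical rate.

\subsection{Organization of the paper}
Section 2 expresses the gap through entropy profiles and recalls the random construction. Section 3 proves points (1) and (2) of Theorem \ref{thm:gap}. Section 4 proves point (3), together with Theorems \ref{thm:profile} and \ref{thm:fixed}. Sections 5 and 6 prove Theorems \ref{thm:exch} and \ref{thm:support}. An Appendix collects facts on entropy and on $F$.

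\section{Intricacies and entropy profiles}

\subsection{Basic properties}
For $X\in\cX(d,N)$, let $h_k$ be the average of $\H(X_S)$ over $|S|=k$, and put
\[
R_k:=\H(X)-h_k\geq0,\qquad D_k:=k\log d-h_k\geq0 .
\]
Thus $R_k$ is the average of $\H(X|X_S)$, and
\begin{equation}\label{RD}
R_k-D_k=\H(X)-k\log d .
\end{equation}
For $k\leq N/2$ define the \textbf{defects} $\delta_k=\delta_{N-k}:=D_k+R_{N-k}\geq0$. The average of $\MI(X_S,X_{S^c})$ over $|S|=k$ is $\min\{k,N-k\}\log d-\delta_k$. Since $w_N$ is a probability vector with $w_N(k)=w_N(N-k)$,
\begin{gather}
\I^c(X)=2\sum_Sc_S\H(X_S)-\H(X)=\H(X)-2\sum_kw_N(k)R_k,\label{IH}\\
\Delta_N=\min_{X\in\cX(d,N)}\sum_kw_N(k)\,\delta_k(X).\label{gapdef}
\end{gather}
We often write $k=N/2+j$. Then $j\in\Z+r/2$, where $r$ is the parity of $N$, and limits at fixed $j$ are taken along that parity.

\begin{lemma}\label{lem:weights}
For fixed $j$, $w_N(N/2+j)/b_N\to\cosh(j\theta)$. For every $\theta'>\theta$ there is $C$ such that $w_N(N/2+j)\leq Cb_Ne^{\theta'|j|}$ for all $N$ and $j$.
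\end{lemma}

\begin{proof}
Let $t=t(x)=|\log\frac{1-x}x|\in[0,\infty]$, so that $4x(1-x)=\cosh(t/2)^{-2}$. The essential infimum of $t$ under $\lambda$ is $\theta$. Hence $\cosh(\theta'/2)^{-N}=o(b_N)$ for $\theta'>\theta$, and
\[
b_N\sim\sqrt{\frac2{\pi N}}\int_{\{t\leq\theta'\}}\cosh(t/2)^{-N}d\lambda .
\]
By symmetry of $\lambda$, the contribution of $\{t\leq\theta'\}$ to $w_N(N/2+j)$ is
\begin{equation}\label{wformula}
2^{-N}\binom N{N/2+j}\int_{\{t\leq\theta'\}}\frac{\cosh(jt)}{\cosh(t/2)^N}\,d\lambda .
\end{equation}
The factor in front is at most $(1+o(1))\sqrt{2/(\pi N)}$ uniformly in $j$, with asymptotic equality for fixed $j$.

If $x<1/(1+e^{\theta'})$ and $k=N/2+j$, Markov's inequality gives
\[
\bbP(\Bin(N,x)=k)\leq e^{-\theta'k}(1-x+xe^{\theta'})^N\leq e^{-\theta'j}\cosh(\theta'/2)^{-N}.
\]
So by symmetry the set $\{t>\theta'\}$ contributes $e^{\theta'|j|}o(b_N)$. This proves the second claim. The first follows on letting $\theta'\downarrow\theta$.
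\end{proof}

\subsection{Random supports}
The following construction is that of \cite{BZ2}. We include the estimates in the form we need. Let $\mu^M$ be the empirical law of $M$ independent uniform configurations. Set
\[
u_k:=\log M-\E\,h_k(\mu^M),\qquad z_k:=\log M-k\log d.
\]

\begin{lemma}\label{lem:random}
We have $(z_k)_+\leq u_k\leq\log(1+e^{z_k})\leq(z_k)_++e^{-|z_k|}$. Moreover $\sum_{k=0}^N|u_k-F(z_k)|\to0$ as $M\to\infty$, uniformly in $N$.
\end{lemma}

\begin{proof}
The lower bound is $h_k\leq\min\{\log M,k\log d\}$. Counting the configurations that agree on $S$ with a given one yields
\[
u_k=\E\log\big(1+\Bin(M-1,d^{-k})\big),
\]
and Jensen's inequality gives the upper bound. By \eqref{Fbounds}, $F(z_k)$ obeys the same bounds. Hence the terms with $|z_k|>A$ contribute at most $4e^{-A}$ to the sum. The number of other terms is bounded. They tend to $0$ by Poisson approximation of binomial laws with bounded means.
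\end{proof}

Take $M=\lceil e^yd^{N/2}\rceil$ with $y$ fixed, and let $j\geq0$. Since $\H(\mu^M)\leq\log M$,
\begin{equation}\label{randomdefect}
\E\,\delta_{N/2\pm j}(\mu^M)\leq(u_{N/2-j}-z_{N/2-j})+u_{N/2+j}\leq C_y\,d^{-j}.
\end{equation}
For $d=2$, the middle expression tends to $\Psi_j(y)$.

\section{Bounds for maximal intricacies}

\subsection{A lower bound on the defects}
The idea is that two configurations which are likely to be confused agree on at least a fraction $1/d-o(1)$ of the unobserved sites.

\begin{lemma}\label{lem:lower}
For all $d\geq2$ and $C_0>0$ there is $c>0$ with the following property. Along any sequence of systems with $N\to\infty$ and $\delta_{\fl}\leq C_0$,
\[
\liminf R_{\ce+j}\geq c\,d^{-j},\qquad j=0,1,2,\dots
\]
\end{lemma}

\begin{proof}
Let $L=\lceil2C_0/\log d\rceil$. Since $D_k\geq0$ and $D_{\fl}\leq C_0$, there is $k\in[\fl-L,\fl-1]$ with $h_{k+1}-h_k\geq\frac12\log d$. Let $(i_1,\dots,i_N)$ be a uniform ordering of $I$, independent of $X$, and let $S_l=\{i_1,\dots,i_l\}$. Given the ordering and $X$, draw $X'$ from the conditional law of $X$ given $X_{S_k}$.

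Put $q=\bbP(X_{i_{k+1}}\neq X'_{i_{k+1}})$. By data processing and Fano's inequality,
\[
\tfrac12\log d\leq h_{k+1}-h_k\leq\H(X_{i_{k+1}}\,|\,X'_{i_{k+1}})\leq\eta(q)+q\log d,
\]
where $\eta$ is the binary entropy function. Hence $\bbP(X\neq X')\geq q\geq c_1(d)>0$.

Fix $u<1/d$, $m\geq1$ and $\kappa>0$, and let $A=S_{k-m}$, $T=S_k\setminus A$. Condition on $A$ and $X_A$, and let $\nu$ be the conditional law of $X$. Then $T$ is a uniform $m$-subset of $A^c$. Given $T$, the pair $(X,X')$ equals $(\omega,\omega')$ with probability
\[
\nu(\omega)\,\nu(\omega')\,\mathbf 1_{(\omega_T=\omega'_T)}\big/\nu_T(\omega_T).
\]
The event $\nu_T(X_T)<\kappa d^{-m}$ has probability at most $\kappa$. If $\omega,\omega'$ agree on at most a fraction $u$ of $A^c$, then $\bbP(\omega_T=\omega'_T)\leq u^m$. Therefore $X$ and $X'$ agree on at most a fraction $u$ of $A^c$ with probability at most $\kappa+(ud)^m/\kappa$. Take $\kappa=(ud)^{m/2}$, and let $N\to\infty$ and then $m\to\infty$. We find that, for every $u<1/d$, $X$ and $X'$ agree on more than a fraction $u$ of $S_k^c$ with probability tending to $1$.

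Let $l=\ce+j$, so that $l-k\leq L+1+j$. Given $(S_k,X,X')$, the sites $i_{k+1},\dots,i_l$ are a uniform sample from $S_k^c$. Hence
\[
\liminf\bbP(X\neq X',\ X_{S_l}=X'_{S_l})\geq c_1d^{-L-1-j}.
\]
Given the ordering and $X$, this event has probability
\[
\frac{\mu_{S_l}(X_{S_l})-\mu(X)}{\mu_{S_k}(X_{S_k})}\leq1-\frac{\mu(X)}{\mu_{S_l}(X_{S_l})}\leq\log\frac{\mu_{S_l}(X_{S_l})}{\mu(X)}.
\]
The expectation of the last expression is $R_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}, point (1)}
By \eqref{gapdef} and \eqref{randomdefect},
\[
\Delta_N\leq C\sum_kw_N(k)\,d^{-|k-N/2|}.
\]
If $\theta<\log d$, this is $O(b_N)$ by Lemma \ref{lem:weights}. If $\theta\geq\log d$, then $1/2$ is outside the support of $\lambda$, and the sum is exponentially small by Hoeffding's inequality.

Suppose now that $\Delta_N/b_N$ is bounded along a subsequence. By \eqref{gapdef} and Lemma \ref{lem:weights}, the maximizers have bounded $\delta_{\fl}$ along it. Since $\delta_k\geq R_k$ for $k\geq N/2$, Lemmas \ref{lem:weights} and \ref{lem:lower} give
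\[
\liminf\Delta_N/b_N\geq c\sum_{j\geq0}\cosh(j\theta)\,d^{-j}
\]
along the subsequence, for some $c>0$. So no subsequence tends to $0$, and none is bounded if $\theta\geq\log d$. \qed

\subsection{Proof of Theorem \ref{thm:gap}, point (2)}
We use conditioning, as is done in \cite{BZ2} to exclude the ideal profile. Set
\[
m_n:=\min_{Y\in\cX(d,n)}\sum_{k=0}^n\cosh\big((k-n/2)\theta\big)\,\delta_k(Y).
\]
Let $N=n+2a$ and $X\in\cX(d,N)$. Choose uniformly disjoint sets $A,B$ with $|A|=a$ and $|B|=n$. Let $Y$ be the system $X_B$ conditioned on the value of $X_A$. On average over $(A,B,X_A)$, $h_k(Y)$ equals $h_{a+k}-h_a$. So for $k\leq n/2$ the average of $\delta_k(Y)$ is
\[
(D_{a+k}-D_a)+(R_{N-a-k}-R_{N-a})\leq\delta_{a+k}(X).
\]
By symmetry the same bound holds for $k>n/2$. Lemma \ref{lem:weights} now gives $\liminf\Delta_N/b_N\geq m_n$ along $N\equiv r$, for every $n\equiv r$.

For the intricacies in question, $w_N(N/2+j)\leq(1+o(1))\,b_N\cosh(j\theta)$ uniformly in $j$. In the $p$-symmetric case this is \eqref{wformula}, and for the neural complexity $w_N(k)=1/(N+1)$ does not depend on $k$. Thus $\Delta_N\leq(1+o(1))b_Nm_N$. It follows that $\Delta_N/b_N\to\sup_{n\equiv r}m_n$. \qed

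\section{Binary systems}

\subsection{Missing patterns}
We first show that a binary code misses at least as many patterns as a random code of the same size, up to a small error. The next lemma is the only place where two-valued variables are essential.

\begin{lemma}\label{lem:void}
Let $A_1,A_2,\dots$ be i.i.d.\ random subsets of a finite set $B$, such that $A_1$ and $B\setminus A_1$ have the same law. Let $1\leq l\leq m$ and $v=2^{-m}|B|$. Then
\[
\bbP(A_1\cap\dots\cap A_m=\emptyset)\geq(1-2^{-l})^{2^lv}-\frac{l\,e^v}{m-l+1}.
\]
\end{lemma}

\begin{proof}
Let $W_i=A_1\cap\dots\cap A_i$, with $W_0=B$, and let $V_i(t)=\E(1-t)^{|W_i|}$ for $0\leq t\leq1$. For $C\subset B$, the symmetry assumption gives
\[
p_C:=\bbP(C\subset A_1)=\bbP(C\cap A_1=\emptyset).
\]
Let $W$ be obtained from $W_i$ by keeping each point independently with probability $t$. Then
\[
V_{i+1}(t)=\bbP(W\cap A_{i+1}=\emptyset)=\E\,p_W,\qquad V_i(t/2)=\E\,2^{-|W|}.
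\]
Moreover $\bbP(W=C)\leq\bbP(C\subset W)=t^{|C|}p_C^i$. Since $p^i(q-p)_+\leq q^{i+1}/(i+1)$ for $p,q\geq0$, we obtain
\begin{align*}
V_i(t/2)-V_{i+1}(t)&\leq\sum_{C\subset B}t^{|C|}p_C^i\,\big(2^{-|C|}-p_C\big)_+\\
&\leq\frac1{i+1}\sum_{C\subset B}(t2^{-i-1})^{|C|}\leq\frac{\exp(t2^{-i-1}|B|)}{i+1}.
\end{align*}
Take $t=2^{i+1-m}$ and sum over $m-l\leq i<m$. This yields
\[
V_m(1)\geq V_{m-l}(2^{-l})-\frac{l\,e^v}{m-l+1}.
\]
Each point lies in $A_1$ with probability $1/2$, so $\E|W_{m-l}|=2^lv$. Jensen's inequality bounds $V_{m-l}(2^{-l})$ from below by $(1-2^{-l})^{2^lv}$.
\end{proof}

From now on, $S$ is a uniform $k$-subset of $I$ and, given $S$, the pattern $a$ is uniform on $\{0,1\}^S$. For $B\subset\{0,1\}^I$ we write $B_S=\{\omega_S:\omega\in B\}$.

\begin{prop}\label{prop:void}
There is a sequence $\zeta_n\to0$ such that, for all $0\leq k\leq N$ and all $B\subset\{0,1\}^I$,
\[
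\bbP(a\notin B_S)\geq\exp(-2^{-k}|B|)-\zeta_n,\qquad n=\min\{k,N-k\}.
\]
If $B$ is random and independent of $(S,a)$, the same holds with $\E|B|$ in place of $|B|$.
\end{prop}

\begin{proof}
The probability in Lemma \ref{lem:void} is at least $e^{-v}-\zeta'_m$, where $\zeta'_m\to0$ depends only on $m$. Indeed, for $v$ in a bounded set we take $l=\lfloor\sqrt m\rfloor$, and for large $v$ the term $e^{-v}$ is itself small.

We may set $\zeta_0=1$ and assume $n\geq1$. Let $m=\lfloor n^{1/3}\rfloor$. Reveal first $k-m$ sites of $S$ and the values of $a$ there. Let $B'$ be the set of $\omega\in B$ compatible with them, so that $\E|B'|=2^{m-k}|B|$. The last $m$ sites are drawn without replacement from at least $n$ sites. At a cost $m^2/n$ in total variation we may draw them with replacement, each with a fresh fair bit.

A draw of a site $i$ and a bit $s$ defines the subset $\{\omega\in B':\omega_i=s\}$. These subsets are i.i.d., and each has the same law as its complement in $B'$. The conditional probability of $a\notin B_S$ is therefore at least
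\[
\exp(-2^{-m}|B'|)-\zeta'_m-m^2/n .
\]
Both assertions follow from Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}
For $X\in\cX(2,N)$ with law $\mu$, define
\[
Z:=2^k\mu_S(a),\qquad Y:=-\log\big(2^k\mu(X)\big).
\]
Then $\E Z=1$, $\E(Z\log Z)=D_k$ and $\E Y=\H(X)-k\log2$. For $z\in\R$ and $s>0$ let
\[
\varphi_z(s):=e^z\big(1-\exp(-se^{-z})\big),\qquad
\varphi(s):=\E\,\varphi_Y(s)=2^{-k}\sum_\omega\big(1-e^{-s2^k\mu(\omega)}\big).
\]
Both functions take values in $[0,s]$.

\emph{Step 1: an integral formula.} Apply \eqref{vlogv} to $v=Z$ and to $v=e^{-z}$. We get
\[
D_k=\int_0^\infty\big(\E e^{-sZ}-e^{-s}\big)\frac{ds}{s^2},\qquad
z=\int_0^\infty\big(\varphi_z(s)-1+e^{-s}\big)\frac{ds}{s^2}.
\]
Let $G(u)=e^{-u}-1+u$. Since $R_k=D_k+\E Y$,
\begin{equation}\label{split}
R_k=\int_0^\infty Q(s)\frac{ds}{s^2}+\int_0^\infty G(\varphi(s))\frac{ds}{s^2},\qquad Q(s):=\E e^{-sZ}-e^{-\varphi(s)}.
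\end{equation}
The variable $Z^*=e^{-y}\Pi_y$ has mean $1$ and Laplace transform $e^{-\varphi_y}$. So the same computation, together with \eqref{Fsize}, gives
\begin{equation}\label{Fint}
\int_0^\infty G(\varphi_y(s))\frac{ds}{s^2}=\E(Z^*\log Z^*)+y=F(y).
\end{equation}

\emph{Step 2: the first integral.} Let $B$ contain each $\omega$ independently with probability $1-e^{-s2^k\mu(\omega)}$. Then $\bbP(a\notin B_S)=\E e^{-sZ}$ and $2^{-k}\E|B|=\varphi(s)$. Proposition \ref{prop:void} gives $Q(s)\geq-\zeta_n$. The union bound gives $\E e^{-sZ}\geq1-\varphi(s)$, whence $Q(s)\geq-s^2/2$. Thus the negative part of $Q$ satisfies
\begin{equation}\label{Qneg}
\int_0^\infty Q_-(s)\frac{ds}{s^2}\leq\int_0^\infty\min\{\zeta_n,s^2/2\}\frac{ds}{s^2}=\sqrt{2\zeta_n}.
\end{equation}

\emph{Step 3: the second integral.} Fix $y\in\R$ and let $g=1-e^{-\varphi_y}$. By convexity, $G(\varphi)\geq G(\varphi_y)+g\,(\varphi-\varphi_y)$. Define
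\[
L(z):=\int_0^\infty g(s)\varphi_z(s)\frac{ds}{s^2}=\int_0^\infty g(te^z)(1-e^{-t})\frac{dt}{t^2}.
\]
The derivative $g'$ is positive, bounded and exponentially decaying. Differentiating the last integral and changing variables back, we find
\[
L'(z)=\int_0^\infty g'(s)\varphi_z(s)\frac{ds}s .
\]
As $\varphi_z(s)$ is strictly increasing in $z$, the function $L$ is strictly convex. From \eqref{split} and \eqref{Fint},
\begin{equation}\label{master}
R_k\geq F(y)+\big(\E L(Y)-L(y)\big)+\int_0^\infty Q(s)\frac{ds}{s^2}.
\end{equation}
Choose $y=\E Y$. The middle term is non-negative by Jensen's inequality, and \eqref{Qneg} proves the theorem with $\eps_n=\sqrt{2\zeta_n}$. \qed

\medskip
The proof also describes the case of asymptotic equality.

\begin{lemma}\label{lem:equality}
Consider a sequence of binary systems and of integers $k$ such that $\min\{k,N-k\}\to\infty$, $\H(X)-k\log2\to y$ and $R_k\to F(y)$. Then $Y\to y$ in probability and $Z\to e^{-y}\Pi_y$ in law.
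\end{lemma}

\begin{proof}
Use \eqref{master} with this fixed $y$. Let $K(z)=L(z)-L(y)-L'(y)(z-y)\geq0$. Since $\E Y\to y$, \eqref{Qneg} and \eqref{master} force
\[
\E K(Y)\to0\qquad\text{and}\qquad\int_0^\infty|Q(s)|\,\frac{ds}{s^2}\to0 .
\]
By strict convexity, $K$ is bounded away from $0$ outside any neighborhood of $y$. So $Y\to y$ in probability, and $\varphi\to\varphi_y$ pointwise. The functions $s\mapsto\E e^{-sZ}$ are monotone and converge locally in $L^1$ to the continuous function $e^{-\varphi_y}$. Hence they converge pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}, point (3)}
By \eqref{Fbounds},
\begin{equation}\label{Psibounds}
(|y|-|j|\log2)_+\leq\Psi_j(y)\leq2\cosh(y)\,2^{-|j|}.
\end{equation}
Each $\Psi_j$ is strictly convex, because $F$ is. So for $\theta<\log2$ the function $\Gamma_r$ is finite, strictly convex and tends to $+\infty$ at $\pm\infty$. It has a unique minimizer $y_r$.

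Apply \eqref{randomdefect} with $y=y_r$. Lemma \ref{lem:weights} and dominated convergence give $\limsup\Delta_N/b_N\leq\Gamma_r(y_r)$.

Conversely, let $X$ be a maximizer and $y^N:=\H(X)-\frac N2\log2$. By \eqref{RD} and Theorem \ref{thm:profile}, for fixed $j\geq0$,
\[
\delta_{N/2\pm j}=R_{N/2-j}+R_{N/2+j}-y^N-j\log2\geq\Psi_j(y^N)-o(1).
\]
The defect $\delta_{\fl}$ is bounded, so $y^N$ is bounded by \eqref{Psibounds}. Along any subsequence with $y^N\to y$, Fatou's lemma gives $\liminf\Delta_N/b_N\geq\Gamma_r(y)\geq\Gamma_r(y_r)$. This proves point (3). \qed

\medskip
All the inequalities just used must be asymptotic equalities. We record for Section 6 that exact maximizers satisfy
\begin{equation}\label{sharp}
\H(X)-\tfrac N2\log2\to y_r,\qquad R_{N/2+j}\to F(y_r-j\log2)\quad\text{for all }j\in\Z+r/2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:fixed}}
Let $v_k=H_N-k\log d$. If $\H(X)=H_N$, then $R_k\geq(v_k)_+$ by \eqref{RD}. For $d=2$, \eqref{Fbounds} and Theorem \ref{thm:profile} give moreover
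\[
F(v_k)-R_k\leq\min\big\{e^{-|v_k|},\eps_{\min\{k,N-k\}}\big\}.
\]
Hence $\sum_k(F(v_k)-R_k)_+\to0$, uniformly in $X$. With \eqref{IH}, this proves both upper bounds on $\I^c(d,N,x)$.

For the lower bounds take $M=\lfloor d^{xN}\rfloor$, so that $H_N-\log M$ is exponentially small. By \eqref{IH},
\[
\E\,\I^c(\mu^M)\geq\log M-2\sum_kw_N(k)u_k .
\]
By Lemma \ref{lem:random} and $\bar w_N\geq1/(N+1)$, the right side has the asserted expansions.

It remains to adjust the entropy. We have $\E(\log M-\H(\mu^M))=u_N\leq Md^{-N}$, which is exponentially small, and $0\leq\I^c\leq N\log d$. By Markov's inequality, some realization $\mu$ satisfies
\[
H_N-N^{-3}\leq\H(\mu)\leq H_N,\qquad\I^c(\mu)\geq\E\,\I^c(\mu^M)-o(1/N).
\]
Mix $\mu$ with the uniform law, giving the latter weight $t$. By concavity the entropy increases by at least $t(1-x)N\log d$. So it equals $H_N$ for some $t=O(N^{-4})$. By \eqref{mix} and \eqref{IH}, the intricacy changes by $o(1/N)$. \qed

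\begin{rem}\label{rem:linear}
Let $d\geq3$ be a prime power and $K=\fl$. Let $X$ be uniform on the row space of a uniformly random $K\times N$ matrix over $\mathbb F_d$. With probability tending to $1$, $\H(X)=K\log d$. If the left kernel of the columns in $S$ has dimension $\ell$, then $\H(X|X_S)\leq\ell\log d$. Since $\ell\leq(d^\ell-1)/(d-1)$ and $\E(d^\ell-1)\leq d^{K-|S|}$,
\[
\E R_{K+j}\leq\frac{\log d}{d-1}\,d^{-j}.
\]
On the other hand $F(-j\log d)\sim d^{-j}\log2$ as $j\to\infty$, and $\log d/(d-1)<\log2$. So Theorem \ref{thm:profile} fails if $2$ is replaced by $d$.
\end{rem}

\section{Exchangeable systems}

We prove Theorem \ref{thm:exch}. The tool is the classical sufficiency of the vector $T_S$ that counts the occurrences of each symbol in $X_S$. If $X$ is exchangeable, then given $T_S$ and $X_{S^c}$ the word $X_S$ is a uniform arrangement of its symbols. Applying this to $S$ and to $S^c$ gives
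\[
\MI(X_S,X_{S^c})=\MI(T_S,T_{S^c}).
\]
For $S\neq I$, the vector $T_S$ takes at most $N^{d-1}$ values. The sets $\emptyset$ and $I$ contribute nothing, and $w_N(0)+w_N(N)\geq\lambda(\{0,1\})$. The upper bound follows.

For the lower bound, let $N$ be large and $m=\lfloor\sqrt N\rfloor$. Choose the first $d-1$ coordinates of $T=T_I$ independently and uniformly in $m\Z\cap[N/(2d),N/d]$. The last coordinate is then at least $N/d$. Given $T$, let $X$ be a uniform arrangement. This system is exchangeable, and $\H(T)\geq\frac{d-1}2\log N-C$.

Fix $\eps>0$ and $S$ with $x:=|S|/N\in[\eps,1-\eps]$. Constants may now depend on $d$ and $\eps$. As $T=T_S+T_{S^c}$,
\[
\MI(T_S,T_{S^c})=\H(T)+\H(T_S|T)-\H(T|T_S)-\H(T|T_{S^c}).
\]
By Stirling's formula,
\[
\bbP(T_S=\kappa\,|\,T=K)=\frac{\prod_i\bbP(\Bin(K_i,x)=\kappa_i)}{\bbP(\Bin(N,x)=xN)}\leq CN^{-(d-1)/2}.
\]
Hence $\H(T_S|T)\geq\frac{d-1}2\log N-C$.

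Given $T$, the $i$-th coordinate $T_S^i$ of $T_S$ has mean $xT^i$ and variance at most $N$. So for each of the first $d-1$ coordinates, the integer $T^i/m-\lfloor T^i_S/(xm)\rfloor$ has bounded second moment, and therefore bounded entropy. These integers and $T_S$ determine $T$. Thus $\H(T|T_S)\leq C$, and likewise $\H(T|T_{S^c})\leq C$.

We have shown that $\MI(X_S,X_{S^c})\geq(d-1)\log N-C$. By the law of large numbers, the sets $S$ considered have total weight at least $\lambda(]\eps,1-\eps[)-o(1)$. Letting $N\to\infty$ and then $\eps\to0$ ends the proof. \qed

\section{Small support}

\subsection{The second variation}
As in \cite[Section 6]{BZ1}, we use the second derivative of $\I^c$ at a maximizer. We perturb the mass of one configuration, and then sum the resulting inequalities over the support.

\begin{lemma}\label{lem:hessian}
If $\mu$ maximizes $\I^c$ and $\mu(\omega)>0$, then
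\[
\sum_{S\subset I}c_S\,\frac{\mu(\omega)}{\mu_S(\omega_S)}\geq\frac12 .
\]
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_{\{\omega\}}-\mu(\omega)$ and $\mu^t=(1+tf)\mu$ for $|t|<1$. The marginal $\mu^t_S$ has density $1+t\,\E(f|X_S)$ with respect to $\mu_S$. Hence
\[
\frac{d^2}{dt^2}\H(\mu^t_S)\Big|_{t=0}=-\E\big(\E(f|X_S)^2\big)=\mu(\omega)^2-\frac{\mu(\omega)^2}{\mu_S(\omega_S)}.
\]
By \eqref{IH} and maximality,
\[
0\geq\frac{d^2}{dt^2}\I^c(\mu^t)\Big|_{t=0}=\mu(\omega)\Big(1+\mu(\omega)-2\sum_Sc_S\frac{\mu(\omega)}{\mu_S(\omega_S)}\Big).\qedhere
\]
\end{proof}

For $B\subset\Omega$, let $\rho_k$ be the average over $|S|=k$ of $\sum_{\omega\in B}\mu(\omega)/\mu_S(\omega_S)$. Each configuration contributes at most $1$, and so does each pattern on $S$. Thus $\rho_k\leq\min\{|B|,d^k\}$. Summing Lemma \ref{lem:hessian} over $B$ and using the symmetry of $w_N$, we obtain
\begin{equation}\label{trace}
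\sum_kw_N(k)\,\sigma_k\geq0,\qquad\text{where }\ \sigma_k:=\rho_k+\rho_{N-k}-|B|\leq d^{\min\{k,N-k\}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:support}, points (1) and (3)}
Take $B=\Omega$. Then also $\sigma_k\leq d^k+d^{N-k}-|\Omega|$. Use this bound for $k=\fl$, and the bound in \eqref{trace} for the other $k$. We get
\[
w_N(\fl)\,\big(|\Omega|-d^{\ce}\big)\leq d^{N/2}\sum_kw_N(k)\,d^{-|k-N/2|}.
\]
If $\theta<\log d$, Lemma \ref{lem:weights} gives $|\Omega|\leq Cd^{N/2}$. In that case $\delta_{\fl}\leq\Delta_N/w_N(\fl)$ is bounded by Theorem \ref{thm:gap}. Hence
\[
\log|\Omega|\geq h_{\fl}\geq\fl\log d-\delta_{\fl}\geq\tfrac N2\log d-C .
\]
This proves point (1).

For point (3), fix $0<\eps<p_c$. For large $N$, the integers $k$ with $\min\{k,N-k\}\geq(p_c-\eps)N$ have total weight at least some $c>0$. For them $\sigma_k\leq2d^{(1-p_c+\eps)N}-|\Omega|$, and for the others $\sigma_k\leq d^{N/2}$. By \eqref{trace},
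\[
|\Omega|\leq2d^{(1-p_c+\eps)N}+d^{N/2}/c .
\]
Since $p_c\leq1/2$ and $\eps$ is arbitrary, point (3) follows. \qed

\subsection{Proof of Theorem \ref{thm:support}, point (2)}
Let $\alpha=e^{y_r}$. By \eqref{sharp}, Lemma \ref{lem:equality} applies to $k=N/2+j$ for each fixed $j$. In particular $\alpha2^{N/2}\mu(X)\to1$ in probability. So there are sets $A\subset\Omega$ with $\mu(A)\to1$ on which $\alpha2^{N/2}\mu(\omega)\to1$ uniformly. They satisfy $|A|\sim\alpha2^{N/2}$.

Let $B=\Omega\setminus A$. Both claims follow once we show $|B|=o(2^{N/2})$. By point (1) we may pass to a subsequence along which $2^{-N/2}|B|\to\beta<\infty$.

Fix $j$, let $k=N/2+j$, and put $\tau=2^{j-1}/\alpha$. We split the sum defining $\rho_k$ according to the value of $Z=2^k\mu_S(a)$ at the pattern $a=\omega_S$. The patterns with $Z>\tau$ contribute at most $2^k\mu(B)/\tau=o(2^{N/2})$ in total. Each pattern with $0<Z\leq\tau$ contributes at most $1$. Thus
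\[
\rho_k\leq2^k\big(\bbP(Z\leq\tau)-\bbP(Z=0)\big)+o(2^{N/2}).
\]
The limit law of $Z$ is carried by the multiples of $2\tau$, so $\bbP(Z\leq\tau)\to\exp(-\alpha2^{-j})$. Proposition \ref{prop:void}, applied to $\Omega$, gives
\[
\bbP(Z=0)\geq\exp\big(-(\alpha+\beta)2^{-j}\big)-o(1).
\]
Therefore
\[
\limsup2^{-N/2}\rho_{N/2+j}\leq2^je^{-\alpha2^{-j}}\big(1-e^{-\beta2^{-j}}\big)\leq\beta\,e^{-\alpha2^{-j}}.
\]
Divide \eqref{trace} by $b_N2^{N/2}$. By Lemma \ref{lem:weights} the terms are bounded above by $Ce^{\theta'|j|}2^{-|j|}$, with $\theta'<\log2$. The reverse Fatou lemma yields
\begin{equation}\label{beta}
\beta\sum_{j\in\Z+r/2}\cosh(j\theta)\big(e^{-\alpha2^j}+e^{-\alpha2^{-j}}-1\big)\geq0 .
\end{equation}

On the other hand, $\Gamma_r'(y_r)=0$. The series can be differentiated term by term, because $\Psi_j$ is convex and non-negative, so that $|\Psi_j'(y)|\leq\Psi_j(y-1)+\Psi_j(y+1)$. By \eqref{Fprime},
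\[
0=\sum_j\cosh(j\theta)\,\Psi_j'(y_r)<\sum_j\cosh(j\theta)\big(1-e^{-\alpha2^j}-e^{-\alpha2^{-j}}\big).
\]
The sum in \eqref{beta} is thus negative, and $\beta=0$. \qed

\appendix
\section{Entropy}

We use the chain rule, data processing and Fano's inequality as in \cite{CT}. With $\eta(t)=-t\log t-(1-t)\log(1-t)$, any two laws $\nu,\nu'$ on a finite set satisfy
\begin{equation}\label{mix}
0\leq\H\big((1-t)\nu+t\nu'\big)-(1-t)\H(\nu)-t\H(\nu')\leq\eta(t).
\end{equation}
We also use the classical formula
\begin{equation}\label{vlogv}
v\log v=\int_0^\infty\big(e^{-sv}-1+v(1-e^{-s})\big)\frac{ds}{s^2},\qquad v\geq0 .
\end{equation}
Both sides are continuous, vanish at $0$ and $1$, and have second derivative $1/v$.

The properties of $F$ come from the Poisson identity $\E(\Pi_yf(\Pi_y))=e^y\,\E f(\Pi_y+1)$. With $Z^*=e^{-y}\Pi_y$, it gives
\begin{equation}\label{Fsize}
F(y)=e^{-y}\,\E(\Pi_y\log\Pi_y)=y+\E(Z^*\log Z^*).
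\end{equation}
Apply Jensen's inequality to \eqref{Fsize} and to the definition of $F$. This yields
\begin{equation}\label{Fbounds}
y_+\leq F(y)\leq\log(1+e^y)\leq y_++e^{-|y|}.
\end{equation}
Differentiating the Poisson weights gives $F'(y)=\E\,\psi(\Pi_y)$, where $\psi(0)=0$ and $\psi(n)=n\log(1+1/n)$ for $n\geq1$. The sequence $\psi$ is strictly increasing and less than $1$. Hence $F$ is strictly convex and
\begin{equation}\label{Fprime}
0<F'(y)<\bbP(\Pi_y\geq1)=1-\exp(-e^y).
\end{equation}

\end{document}
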